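\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{{\bf Smooth Cantor families with optimal gaps for all\\ completely resonant analytic wave equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
We show that every completely resonant wave equation on an interval, with Dirichlet conditions and a nonzero nonlinearity analytic in $u$, has smooth Cantor families of small periodic solutions. No non-degeneracy or genericity is assumed. The missing frequencies within distance $\tau$ of $1$ have measure at most $e^{-\phi(1/\tau)}$, for any prescribed sublinear $\phi$, and this is optimal. The bifurcation equation is first solved by a formal Puiseux series. Quasianalyticity with respect to the complex frequency then turns the formal solution into a true one.
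\\[2mm]
2020 AMS subject classification: 35L05, 35B10, 37K50, 37K55.

\section{Introduction and main results}

This paper concerns small time-periodic solutions of
\begin{equation}\label{main}
u_{tt}-u_{xx}+f(x,u)=0,\qquad u(t,0)=u(t,\pi)=0,
\end{equation}
under the hypothesis of Berti and Bolle \cite{BB}:
\begin{itemize}
\item[{\bf (H)}] $f(x,u)=\sum_{k\ge p}a_k(x)u^k$, where $p\ge2$, $a_k\in H^1((0,\pi),\R)$, and the series $\sum\|a_k\|_{H^1}r^k$ converges for some $r>0$.
\end{itemize}
If $f\not\equiv0$ we choose $p$ so that $a_p\not\equiv0$. All linear frequencies at $u=0$ are integers. One therefore faces an infinite dimensional bifurcation equation together with small divisors, and has to find solutions of the former which avoid the resonances created by the latter.

For a zero measure set of frequencies the small divisors disappear. Solutions with such frequencies were found in \cite{LS,BP} for cubic nonlinearities, and in \cite{BB1,BB2} for general $f(u)$. Sets of positive measure were reached in \cite{Bo} for periodic boundary conditions, and in \cite{GMP} for odd $f=au^3+O(u^5)$.

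The closest result to ours is Theorem 1.1 of \cite{BB}. It gives a $C^\infty$ curve whose points are solutions for a set of frequencies of density one at $\om=1$, provided the $0^{th}$-order bifurcation equation has a {\it non-degenerate} solution. This condition was checked in \cite{BB,BaB} for certain nonlinearities with $p=2,3,4$. In \cite{BB3} it was replaced by a variational argument, which gives a set of frequencies of density one for generic nonlinearities, but not a smooth curve.

Here we obtain the smooth curve for {\it every} $f\not\equiv0$, and we determine how small its gaps can be made.

After rescaling time, the problem is to find $2\pi$-periodic solutions of
\begin{equation}\label{freq}
\om^2u_{tt}-u_{xx}+f(x,u)=0,\qquad u(t,0)=u(t,\pi)=0 .
\end{equation}
We use the space $X_\s$ of functions $u=\sum_{l\in\Z}u_l(x)e^{ilt}$ with $u_l=u_{-l}\in H^1_0(0,\pi)$ and
$$
\|u\|_\s:=\sup_l\,(1+l^2)e^{\s|l|}\|u_l'\|_{L^2}<\infty .
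$$
It embeds in the spaces $X_{\s',s}$ of \cite{BB} for $\s'<\s$. A weak solution in $X_\s$, $\s>0$, is classical, because the equation gives $u_{xx}(t,\cdot)\in H^1_0$. Let $V$ be the closed span of the functions $\cos(lt)\sin(lx)$, and $W$ that of the functions $\cos(lt)\sin(jx)$, $j\ne l$.

\begin{theorem}\label{T1}
Let $f\not\equiv0$ satisfy {\bf (H)} and let $n\ge1$. There exist integers $d\in[p,2p-1]$ and $q\ge1$, a sign $\varsigma=\pm1$, $\s>0$ and $u_0\in V\setminus\{0\}$ with the following property, where $Q:=q(d-1)$.

For every non-decreasing $\phi:(0,\infty)\to[0,\infty)$ with $\phi(r)=o(r)$ at infinity, there are a $C^\infty$ curve $[0,s_0]\ni s\mapsto u(s)\in X_\s$ of real functions, $2\pi/n$-periodic in time, and a closed set $\cC\subset[0,s_0^Q]$ such that:
\begin{itemize}
\item[$(i)$] ${\rm meas}([0,\tau]\setminus\cC)\le e^{-\phi(1/\tau)}$ for $0<\tau\le s_0^Q$;
\item[$(ii)$] if $s^Q\in\cC$, then $u(s)$ solves \eqref{freq} with $\om^2=1+\varsigma s^Q$;
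\item[$(iii)$] $\|u(s)-s^qu_0\|_\s=O(s^{q+1})$.
\end{itemize}
One can take $q=1$ if the functional \eqref{Phi} has a nonzero non-degenerate critical point. This is so, with $d=p$, whenever $p$ is odd, $\int_0^\pi a_p\ne0$ and $n$ is large.
\end{theorem}

The condition $\phi(r)=o(r)$ cannot be relaxed.

\begin{theorem}\label{T2}
Let $f=u^3$, $\s>0$, $Q\ge1$, $\varsigma=\pm1$. Let $[0,s_0]\ni s\mapsto u(s)\in X_\s$ be any $C^\infty$ curve of real functions with $s^{-Q/2}u(s)\to u_0\neq0$ as $s\to0$. Let $\cC$ be the set of those $s^Q$ for which $u(s)$ solves \eqref{freq} with $\om^2=1+\varsigma s^Q$. Then for every $c>0$
$$
{\rm meas}([0,\tau]\setminus\cC)\ge e^{-c/\tau}\qquad\text{for all small }\tau>0 .
$$
\end{theorem}

\begin{remark}
$(i)$ Letting $n$ vary we get infinitely many distinct families.

$(ii)$ The parameter $\delta$ of \cite{BB} corresponds to $s^q$. In degenerate cases our curve is smooth in a root of $\delta$. We do not know whether $q=1$ is always possible.

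$(iii)$ Even in the non-degenerate case the measure estimate improves on \cite{BB}, whose proof bounds the gaps by a power of $\tau$.
\end{remark}

\noindent{\Large{\bf Sketch of the proof.}}
As in \cite{BB}, we split the problem into a finite dimensional equation $(Q_1)$, an equation $(Q_2)$ for the high modes of $V$, and a range equation $(P)$. Section \ref{sQ2} deals with $(Q_2)$.

In Section \ref{sP} we solve $(P)$ for {\it complex} frequencies. We use the reduction to singular sites of \cite{CW} and smooth cut-offs in the spirit of \cite{GMP}. Concave Fourier weights allow us to replace the Nash--Moser scheme by a contraction and to accept almost exponentially small divisors.

Section \ref{sQ1} contains the main idea. The mountain pass theorem and the real Nullstellensatz give a formal Puiseux solution of $(Q_1)$. An argument modelled on the approximation theorems of Artin and Tougeron \cite{Ar,To} gives a smooth curve along which $(Q_1)$ holds up to a flat error. For arbitrary smooth equations such an error cannot be removed. Ours is exponentially small, and holomorphic in a half-plane of the variable $1/(\om^2-1)$. Hence it vanishes there, and by analytic continuation it vanishes on the real Cantor set. Complex frequencies and quasianalyticity at resonances were studied for other small divisor problems in \cite{MS,CMS}, and we borrow that point of view.

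Section \ref{sopt} proves Theorem \ref{T2} by computing the forcing of one resonant mode. The computation is a Fourier version of the analysis near a complex singularity used for exponentially small effects, as in \cite{SK}. These resonances have been observed numerically in \cite{FM}.
\\[2mm]
{\bf Notations:} $\Box=\partial_{tt}-\partial_{xx}$, $\Omega={\bf T}\times(0,\pi)$, and $\la\cdot\ra$ is a mean value. Projectors and gradients refer to $L^2(\Omega)$. For functions of complex variables, ``smooth'' means $C^\infty$ in the real sense. In Sections \ref{sQ2}--\ref{sQ1} all functions, including those of $V$ and $W$, are $2\pi/n$-periodic in $t$.

\section{Solution of the $(Q_2)$-equation}\label{sQ2}

Let $d$ be the least $k\le2p-2$ such that $\int_\Omega a_kv^{k+1}$ does not vanish identically on $V$. If there is no such $k$, let $d=2p-1$. Put $\mathcal B(g):=\int_\Omega g\,\Box^{-1}\Pi_Wg$ and
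$$
G(v):=\frac1{d+1}\int_\Omega a_dv^{d+1}-\frac12\,{\bf 1}_{d=2p-1}\,\mathcal B(a_pv^p).
$$

\begin{lemma}\label{Gne}
$G$ does not vanish identically on $V$.
\end{lemma}

The proof is in the Appendix. Choose $\varsigma$ so that $\varsigma G$ takes a positive value, and consider on $V^1$, where $V^k:=V\cap H^k$, the functional
\begin{equation}\label{Phi}
\Phi_0(v):=\frac12\int_\Omega v_t^2-\varsigma G(v).
\end{equation}
For $k\ge1$ the space $C^0_xH^k_t$ is an algebra containing $V^k$. It is preserved by $\Box^{-1}\Pi_W$, since $|j^2-l^2|\ge j+l$ for $j\neq l$. Hence $\nabla G$ is a continuous polynomial map of $V^k$ into itself, and $(-\partial_{tt})^{-1}\nabla G$ maps $V^k$ into $V^{k+2}$.

Since $G$ is homogeneous of degree $d+1>2$, $\Phi_0$ satisfies the Palais--Smale condition and has a mountain pass level $c_*>0$ \cite{AR}. The set $\mathcal K$ of critical points at this level is bounded in every $V^k$. We fix $R$ with $\|v\|_0<R/2$ on $\mathcal K$.

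Write $V=V_1\oplus V_2$, where $V_1$ contains the modes $l\le N$. Set
$$
u=\delta v+K\delta^pw,\qquad v=y+v_2\in V_1\oplus V_2,\quad w\in W,\qquad \om^2=1+\e,\quad \e=\varsigma\delta^{d-1},
$$
with a constant $K$ to be chosen, and define
$$
\mathcal N:=\delta^{-d}\,\Pi_Vf(x,u),\qquad \Gamma:=K^{-1}\delta^{-p}\,\Pi_Wf(x,u),\qquad D:=(1+\e)\partial_{tt}-\partial_{xx}.
$$
For $\delta\ne0$ equation \eqref{freq} is equivalent to
$$
(Q_1)\ \ -y_{tt}=\varsigma\Pi_{V_1}\mathcal N,\qquad
(Q_2)\ \ -(v_2)_{tt}=\varsigma\Pi_{V_2}\mathcal N,\qquad
(P)\ \ Dw+\Gamma=0 .
$$
We have $\Pi_V(a_kv^k)=0$ for $k<d$, and $f(x,u)-f(x,\delta v)=O(\delta^{2p-1})$. So $\mathcal N$ and $\Gamma$ are holomorphic at $\delta=0$. There $(P)$ gives $Kw=-\Box^{-1}\Pi_W(a_pv^p)$, and then $\mathcal N=\nabla G(v)$.

A {\it weight} is an even subadditive function $\Theta$ on $\Z$ with $0\le\Theta(l)\le4\s|l|$. We define the complex space $X_\Theta$ like $X_\s$, with $\Theta(l)$ in place of $\s|l|$. It is an algebra, with a constant independent of $\Theta$. An operator diagonal in the basis $\cos(lt)\sin(jx)$ has norm at most the supremum of the moduli of its eigenvalues. Let $B_R:=\{y\in V_1\otimes\C:\|y\|_0<R\}$.

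\begin{lemma}\label{Q2}
{\bf (Solution of the $(Q_2)$-equation)} Given $\theta\in(0,1)$ there are $K,N,\s,\delta_0$ such that, for every weight $\Theta$ and for $|\delta|<\delta_0$, $y\in B_{2R}$, $\|w\|_\Theta<4$, equation $(Q_2)$ has a unique solution $v_2(\delta,y,w)$ with $\|v_2\|_\Theta\le1$. It is holomorphic and independent of $\Theta$, and after its substitution
$$
\|\Gamma(\delta,y,w)\|_\Theta\le\theta .
$$
Moreover $\|\Pi_{V_2}v\|_0<1$ on $\mathcal K$.
\end{lemma}

\begin{pf}
Consider the set $\|v\|_\Theta<6R+2$, $\|w\|_\Theta<4$, $|\delta|<\delta_0(R,K)$. On it $\|\Gamma\|_\Theta\le C(R)/K$ and $\|\mathcal N\|_\Theta\le C(R,K)$. Fix $K$ with $C(R)/K\le\theta$. Next take $N$ large and $\s=1/(4N)$, so that $\|y\|_\Theta\le e\|y\|_0$. The operator $(-\partial_{tt})^{-1}\Pi_{V_2}$ has norm at most $N^{-2}$. By Cauchy's estimate, $(Q_2)$ is then a fixed point problem for a contraction of the unit ball. The last claim holds for large $N$ because $\mathcal K$ is bounded in $V^4$.
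\end{pf}

The number $\theta\le1/160$ will be an absolute constant, fixed in the next section.

\section{Solution of the $(P)$-equation}\label{sP}

In this section $\e,\delta,y$ are independent complex parameters, with $|\e|<1/10$.

\subsection{Singular sites and weights}

A {\it site} is a pair of integers $k=(l,j)$ with $l\ge0$, $j\ge1$, $j\ne l$. The corresponding eigenvalue of $D$ is $D_k=j^2-(1+\e)l^2$. We call $k$ {\it singular} if $|D_k|\le1/10$, which forces $l\geq1$. For $l\ge1$ put
$$
\e_k:=\frac{j^2-l^2}{l^2},\qquad l^*:=\frac{l}{\gcd(l,j)},\qquad \gamma_k:=\frac{e^{-\phi(2/|\e_k|)}}{10\,l^*}.
$$

\begin{lemma}\label{sites}
If $k$ is singular, then $l\ge l^*>1/|\e|$ and $|\e-\e_k|\le|\e|^2/10$. Any other singular site $(l',j')$ satisfies $|l-l'|\ge l^*/2$.
\end{lemma}

\begin{pf}
Since $|j^2-l^2|\ge l+1$, we have $|\e|l^2>l$. The site $k/\gcd(l,j)$ is singular too, so $l^*>1/|\e|$. Also $|\e-\e_k|=|D_k|/l^2\le|\e|^2/10$.

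For the last claim we may assume $l/2\le l'\le2l$. Then
$$
\Big|\frac jl-\frac{j'}{l'}\Big|\le\Big|\frac{j^2}{l^2}-\frac{j'^2}{l'^2}\Big|\le\frac1{10}\Big(\frac1{l^2}+\frac1{l'^2}\Big)<\frac1{ll'} .
$$
Hence $j/l=j'/l'$, and $l-l'$ is a nonzero multiple of $l^*$.
\end{pf}

Put $\ell:=1/(4|\e|)$ and $\vartheta(a):=\min(|a|,\sqrt{\ell|a|})$, with $\vartheta(a)=|a|$ if $\e=0$. For $\s'\in\{\s,2\s\}$ we use the weight
$$
\Theta(a):=\s'|a|+\s\vartheta(a).
$$

\begin{lemma}\label{tent}
For each singular site $k$ there is a weight $\Theta_k$ which equals $\Theta$ at the time frequency of every other singular site, and satisfies
$$
\Theta_k(l)\ge\Theta(l)+g_k,\qquad g_k:=\frac\s6\sqrt{l^*/|\e|}.
$$
\end{lemma}

\begin{pf}
Let $T(a):=(\vartheta(l^*/2)-\vartheta(|a|-l))_+$ and $\Theta_k:=\Theta+\s T/2$. Then $T(l)=\sqrt{l^*/(8|\e|)}$, and $T(a)=0$ when $||a|-l|\ge l^*/2$. Since $\vartheta$ is subadditive, $T(a+b)\le T(a)+\vartheta(b)$, and in particular $T\le\vartheta$.

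Only subadditivity remains to be checked. We may assume $|b|\le|a|$ and $T(a+b)>0$. Then $|a|>l/4>\ell$, so by concavity
$$
\vartheta(a+b)\le\vartheta(a)+\tfrac12|b|\sqrt{\ell/|a|}\le\vartheta(a)+\tfrac12\vartheta(b).
$$
Therefore $\Theta_k(a+b)\le\Theta_k(a)+\Theta(b)$.
\end{pf}

For a singular site we have $2/|\e_k|\le4/|\e|$ and $l^*>1/|\e|$. As $\phi$ is sublinear, for every $r$
\begin{equation}\label{gain}
\sup_{k\ {\rm singular}}\gamma_k^{-r}e^{-g_k}\le C_r\,e^{-\s/(12|\e|)} .
\end{equation}

\subsection{The contraction scheme}

Below, $L$ runs over the powers of $2$, and $P_L$ is the projector on the time frequencies $|l|\le L$.

\begin{proposition}\label{P}
There is $\e_0>0$ such that on $\{|\e|<\e_0\}\times\{|\delta|<\delta_0/2\}\times B_R$ one can define smooth maps $w,w_L$, with values in the ball of radius $3$ of $W\cap X_\s$, and smooth functions $M_k$. All are real for real parameters, and they have the following properties.
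\begin{itemize}
\item[$(a)$] $\|w-w_L\|_{C^r}\le C_re^{-cL}$ for all $r$. For $|\e|<1/L$ the map $w_L=P_Lw_L$ is holomorphic and solves $Dw_L+P_L\Gamma(w_L)=0$.
\item[$(b)$] $M_k=0$ where $k$ is not singular. Uniformly in $k$, its differentials satisfy $|d_\e M_k|\le l^2/8+C$ and $|d_{(\delta,y)}M_k|\le C$.
\item[$(c)$] If $|D_k+M_k|>\gamma_k/20$ for all singular $k$, then $w$ solves $(P)$. If in addition ${\rm Im}\,\e\ne0$, then $w$ is holomorphic near that point.
\end{itemize}
\end{proposition}

\begin{pf}
{\sc Step 1: reduction to the singular sites.}
Let $A$ be a diagonal operator on $W$ with $\|A\|<80$. Let $z$ be supported on the singular sites, with $\|z\|_\Theta<2$. By Cauchy's estimate $\Gamma$ is $\theta$-Lipschitz on $\|w\|_\Theta\le3$. Hence
\begin{equation}\label{reg}
w=z-A\Gamma(w)
\end{equation}
has a unique solution in this ball. Put $\mathcal T(z):=\Gamma(w)$. This map is holomorphic in $(\delta,y,A,z)$ and bounded by $\theta$.

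There is at most one singular site for each $l$. So, normalizing the coefficients suitably, $\|z\|_\Theta=\sup_k\nu_k|z_k|$ with $\nu_k:=(1+l^2)e^{\Theta(l)}$. For singular $k$ write
$$
\mathcal T_k(z)=F_k(z)+\mu_k(z)z_k,\qquad F_k:=\mathcal T_k|_{z_k=0}.
$$
When $z_k=0$ we have $\|z\|_{\Theta_k}=\|z\|_\Theta$, so \eqref{reg} can be solved in $X_{\Theta_k}$. This and the Schwarz lemma give
\begin{equation}\label{Fmu}
\nu_k|F_k|\le\theta e^{-g_k},\qquad|\mu_k|\le\theta .
\end{equation}

{\sc Step 2: cut-offs.}
Fix a smooth radial $\psi:\C\to[0,1]$, equal to $1$ for $|\lambda|\le1/40$ and to $0$ for $|\lambda|\ge1/20$. Let $\chi(\lambda):=(1-\psi(\lambda))/\lambda$. For $l\le L$ set $\psi_k:=\psi(D_k)$ and $A_k:=\chi(D_k)$. For $l>L$ set $\psi_k=A_k=0$. With this $A$, equation \eqref{reg} gives
\begin{equation}\label{res}
(Dw+P_L\Gamma(w))_k=\Lambda_kz_k+\psi_kF_k,\qquad\Lambda_k:=D_k+\psi_k\mu_k,
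\end{equation}
at the singular sites, and zero at the other sites. Define
$$
\mathcal S(z)_k:=-\psi_k\,\gamma_k^{-1}\chi(\Lambda_k/\gamma_k)\,F_k(z).
$$
By \eqref{gain}, \eqref{Fmu} and Cauchy's estimates, $\mathcal S$ is a $\frac12$-contraction of the unit ball for small $|\e|$. Let $z_L$ be its fixed point and $w_L$ the corresponding solution of \eqref{reg}. For $l\le L$ let $M_k^L:=\psi_k\mu_k(z_L)$, understood as $0$ if $k$ is not singular. These objects do not depend on the weight, being limits of iterations started at $0$. The expression \eqref{res} vanishes if $|\Lambda_k|\ge\gamma_k/20$.

If $|\e|<1/L$, no site with $l\le L$ is singular. Then $z_L=0$ and $A_k=1/D_k$ for $l\le L$, which proves the second part of $(a)$.

{\sc Step 3: derivatives.}
For $|\e-\e^0|<1/(20L^2)$, every site with $\psi_k\ne0$ is singular at $\e^0$. So near $\e^0$ we may keep the sites and the weights of $\e^0$.

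Each $\e$-derivative of $D_k,\psi_k,A_k$ costs a factor $L^2$. Each derivative of $\chi(\Lambda_k/\gamma_k)$ costs a factor $\gamma_k^{-1}$, which is absorbed by \eqref{gain}. By the implicit function theorem $w_L$ and $M_k^L$ are smooth, with derivatives of order $r$ bounded by $C_rL^{2r}$ on a slightly smaller domain.

For first derivatives and small $|\e|$ the same argument gives $\|d_\e z_L\|_\Theta\le C_0L^2$. Using $|\mu_k|\le\theta$ and Cauchy's estimate in $(A,z)$, we get
\begin{equation}\label{dM}
|d_\e M_k^L|\le C_1\theta L^2,\qquad|d_{(\delta,y)}M^L_k|\le C,
\end{equation}
where $C_0,C_1$ are absolute constants. We fix $\theta$ so that $16C_1\theta\le1/8$.

{\sc Step 4: convergence.}
Let $\Theta$ and $\Theta^+$ be the weights with $\s'=\s$ and $\s'=2\s$, and let $\nu_k$ refer to $\Theta$. Denote by $\Delta$ the difference between the levels $2L$ and $L$ at the same $z$.

For $\|z\|_{\Theta^+}<2$ we have $\|\mathcal T\|_{\Theta^+}\le\theta$, and $\Delta A$ is supported on $l>L$. So \eqref{reg} gives $\|\Delta w\|_\Theta+\|\Delta\mathcal T\|_\Theta\le Ce^{-\s L}$. It follows, again by the Schwarz lemma, that
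$$
\nu_k|\Delta F_k|\le Ce^{-\s L},\qquad|\Delta\mu_k|\le Ce^{-\s(L-l)},\qquad\nu_k|F_k|\le e^{-\s l}.
$$
For $l\le L$ we deduce $\nu_k|\Delta\mathcal S_k|\le C\gamma_k^{-2}e^{-\s L}$, where $\gamma_k^{-1}\le10Le^{\phi(4L)}=e^{o(L)}$. For $l>L$ we have $\nu_k|\Delta\mathcal S_k|\le e^{-\s L}$ on the unit ball of $X_{\Theta^+}$. Since $\mathcal S$ is a contraction in $X_\Theta$,
$$
\|z_{2L}-z_L\|_\Theta+\|w_{2L}-w_L\|_\Theta\le Ce^{-\s L/2},\qquad|M_k^{2L}-M_k^L|\le Ce^{-\s L/2}\quad(L\ge2l).
$$
Interpolating with the polynomial bounds of Step 3, we obtain bounds $C_re^{-cL}$ in every $C^r$ norm, after shrinking the domain once more.

Let $w$ and $M_k$ be the limits. Then $(a)$ holds, and $(b)$ follows from \eqref{dM} with $2l\le L<4l$. Under the hypothesis of $(c)$, each component \eqref{res} vanishes for large $L$. So $w$ solves $(P)$.

{\sc Step 5: holomorphy.}
Assume also ${\rm Im}\,\e\neq0$. Since $|D_k|\ge l^2|{\rm Im}\,\e|$, only finitely many sites are singular nearby. Hence, on a fixed neighbourhood and for all large $L$, we have $|\Lambda_k|>\gamma_k/20$ at the singular sites and $Dw_L+P_L\Gamma(w_L)=0$.

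Take a point of this neighbourhood and freeze the numbers $\psi_k$ at their values $\psi_k^0$ there. For $l\le L$ put $A_k^0:=(1-\psi_k^0)/D_k$, or $A_k^0:=0$ if $\psi_k^0=1$. Then $A^0$ is holomorphic in $\e$ near the chosen point. The function $z:=\psi^0w_L$ equals $w_L+A^0\Gamma(w_L)$. It is therefore a continuous solution of the holomorphic system
$$
z_k=-\psi_k^0F_k/(D_k+\psi_k^0\mu_k),
$$
in which $F_k,\mu_k$ are computed with $A^0$, and the right side is $0$ if $\psi_k^0=0$. At the chosen point this system coincides with $z=\mathcal S(z)$ near $z_L$. By the implicit function theorem $z$ is holomorphic. So is $w_L$, and so is the limit $w$.
\end{pf}

\section{Solution of the $(Q_1)$-equation}\label{sQ1}

We now set $\e=\varsigma\delta^{d-1}$ and insert $w$ and $v_2$ in $(Q_1)$. It becomes
$$
\cF(\delta,y):=-y_{tt}-\varsigma\Pi_{V_1}\mathcal N=0 .
$$
Define $\cF_L$ in the same way with $w_L$. By Proposition \ref{P}$(a)$, $\|\cF-\cF_L\|_{C^r}\le C_re^{-cL}$, and $\cF_L$ is holomorphic for $|\e|<1/L$. So the Taylor series of $\cF$ at $\delta=0$ has the form
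$$
\hat\cF=\sum_{i\ge0}\delta^i\cF_i(y),
$$
with $\cF_i$ holomorphic on $B_R$ and real for real $y$.

\subsection{A formal solution}

We use two results of real analytic geometry.
\begin{itemize}
\item {\it Curve selection} \cite{Lo}. If $0$ is an accumulation point of a semianalytic set $S$, there is an analytic arc starting at $0$ and otherwise contained in $S$.
\item {\it Real Nullstellensatz for formal series} (\cite{Me}; \cite[Ch.~IV, \S4]{Ru}). Let $I$ be an ideal of $\R[[X_1,\dots,X_m]]$. Suppose that $g$ vanishes on every arc in $(s\R[[s]])^m$ on which $I$ vanishes. Then $g^{2k}+\sum h_i^2\in I$ for some $k\geq1$ and finitely many series $h_i$.
\end{itemize}

\begin{lemma}\label{formal}
There are $v_*\in\mathcal K$, an integer $q\ge1$ and a real formal series $\hat y(s)$ with $\hat y(0)=y_*:=\Pi_{V_1}v_*$ and $\hat\cF(s^q,\hat y(s))=0$.
\end{lemma}

\begin{pf}
Take real parameters with $0<|\e|<1/L$. Then $u$ is a critical point of the action of \eqref{freq} in the directions $V_2\oplus P_LW$. Hence $\cF_L(\delta,\cdot)$ is, up to the factor $\varsigma\delta^{d+1}$, the gradient of the reduced action. Passing to Taylor coefficients and letting $L\to\infty$, we find $\cF_i=\nabla\Psi_i$ for suitable functions $\Psi_i$.

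By Borel's lemma there is a smooth $\Psi(\delta,y)$, compactly supported in $y$, with $\Psi(0,\cdot)=0$ and with Taylor series $\sum_{i\ge1}\delta^i\Psi_i(y)$ for $\|y\|_0\le R/2$. For small $\delta>0$ the functional $\Phi_0(v)+\Psi(\delta,\Pi_{V_1}v)$ has the mountain pass geometry and satisfies the Palais--Smale condition. Its mountain pass level tends to $c_*$.

The corresponding critical points $v_\delta$ form a Palais--Smale sequence for $\Phi_0$ as $\delta\to0$. Along a subsequence they converge to some $v_*\in\mathcal K$, in $V^1$ and then, by the equation, in every $V^k$. Put $y_\delta:=\Pi_{V_1}v_\delta$. The $V_2$-component of the equation for $v_\delta$ is unperturbed. So the uniqueness in Lemma \ref{Q2} and in \eqref{reg} gives $\cF_0(y_\delta)=\Pi_{V_1}\nabla\Phi_0(v_\delta)$. Therefore, along the subsequence and for every $k$,
\begin{equation}\label{appr}
\sum_{i\le k+1}\delta^i\cF_i(y_\delta)=O(\delta^{k+2}).
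\end{equation}

Let $I\subset\R[[\beta,y-y_*]]$ be generated by the components of $\hat\cF(\beta^2,y)$. Suppose that $\beta$ vanishes on every formal arc on which $I$ vanishes. Then $\beta^{2k}+\sum h_i^2\in I$ for some $k$. By \eqref{appr} and curve selection, there is an analytic arc starting at $(0,y_*)$ on which $\beta>0$ and $|\sum_{i\le k+1}\beta^{2i}\cF_i(y)|\le\beta^{2k+2}$. On this arc every element of $I$ has order at least $(2k+2)\,{\rm ord}\,\beta$. But $\beta^{2k}+\sum h_i^2$ has order at most $2k\,{\rm ord}\,\beta$, a contradiction.

So $I$ vanishes on a formal arc with $\beta\neq0$. A formal change of parameter gives $\beta^2=s^q$.
\end{pf}

\subsection{A smooth curve with flat error}

Let $Q=q(d-1)$. We call a smooth germ $g(s,y)$ at a real point $(0,y^\circ)$ {\it regular} if it is real for real arguments and, on a fixed complex neighbourhood, there are smooth functions $g_L$ such that
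$$
\|g-g_L\|_{C^r}\le C_re^{-cL}\ \text{ for all }r,\qquad g_L\text{ is holomorphic where }|s|^Q<1/L .
$$
The Taylor series of a regular germ contains no conjugate variables. The germ $\cF(s^q,y)$ is regular, and so is every real analytic germ.

Regularity is preserved by sums, products, the complex derivatives $\partial_{y_i}$, substitution for $y$, and the implicit function theorem in $y$. To see this, perform the same operation on the $g_L$.

It is also preserved by division by $s$ when $g(0,\cdot)=0$. Indeed, replace $g_L$ by $g_L-g_L(0,\cdot)$ and apply to $h=g-g_L$ the identity
$$
\frac hs=\int_0^1\Big(\partial_sh+\frac{\bar s}s\,\partial_{\bar s}h\Big)(\lambda s,y)\,d\lambda .
$$
As $\partial_{\bar s}h$ is flat at $s=0$, it gives $\|h/s\|_{C^r}\le C_r\|h\|_{C^{r+2}}$.

\begin{lemma}\label{curve}
There is a regular germ $y(s)$, with $y(0)=y_*$, such that $E(s):=\cF(s^q,y(s))$ is flat at $0$. Moreover, if $s\ne0$ and $\cF$ is holomorphic near $(s^q,y(s))$, then $y$ and $E$ are holomorphic near $s$.
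\end{lemma}

\begin{pf}
Let $\mathcal A$ be the real algebra generated by $s$, the coordinates $y_i$, and the components of all derivatives $\partial_y^\alpha\cF(s^q,y)$. Let $I\subset\mathcal A$ be the ideal of the elements whose Taylor series vanishes on $\hat y(s)$. It contains the components of $\cF(s^q,y)$.

Choose $g_1,\dots,g_r\in I$, with $r\ge0$ maximal, such that some $r\times r$ minor $\Delta$ of their Jacobian matrix in $y$ is not in $I$. We may assume that $\Delta$ involves $y_1,\dots,y_r$; if $r=0$, put $\Delta=1$. Let $e$ be the order of $\Delta(s,\hat y(s))$, and let $y^0(s)$ be the Taylor polynomial of $\hat y$ of degree $2e+1$. Complete the $g_i$ to a square system $g$ by setting $g_i:=y_i-y_i^0(s)$ for $i>r$.

Let $J(s)$ be the Taylor polynomial of degree $e$ of $\partial_yg(s,\hat y(s))$. Then $s^eJ^{-1}$ is analytic, and
$$
g(s,y^0+s^{e+1}\xi)=s^{e+1}J\xi+O(s^{2e+2}).
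$$
So $H(s,\xi):=s^{-e-1}J^{-1}g(s,y^0+s^{e+1}\xi)$ is regular, and $H(0,\xi)=\xi$. Solve $H(s,\xi(s))=0$ and put $y(s):=y^0(s)+s^{e+1}\xi(s)$. This germ is regular. The statement on holomorphy follows from the implicit function theorem.

It remains to prove flatness. Write $\hat y=y^0+s^{e+1}\hat\xi$, and solve $H(s,\xi)=\lambda H(s,\hat\xi)$ formally, with coefficients in $s\R[\lambda][[s]]$. We obtain a series $Y(s,\lambda)$ such that $Y(s,1)=\hat y$, $Y(s,0)$ is the Taylor series of $y(s)$, and $g_i(s,Y)=0$ for $i\le r$.

Let $h\in I$. By the maximality of $r$, the determinants
$$
h_j:=\det\frac{\partial(g_1,\dots,g_r,h)}{\partial(y_1,\dots,y_r,y_j)},\qquad j>r,
$$
belong to $I$. Differentiating $g_i(s,Y)=0$ in $\lambda$ and using Cramer's rule, we get
$$
\Delta(s,Y)\,\partial_\lambda\big[h(s,Y)\big]=\sum_{j>r}h_j(s,Y)\,\partial_\lambda Y_j .
$$
Suppose that $(\lambda-1)^\nu$ divides $h(s,Y)$ for all $h\in I$; this is true for $\nu=1$. Since $\Delta(s,Y(s,1))\neq0$, the identity shows that $(\lambda-1)^\nu$ divides $\partial_\lambda[h(s,Y)]$. So the statement holds for $\nu+1$. Hence $h(s,Y)=0$ for all $h\in I$. Taking $\lambda=0$ shows that $E$ is flat.
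\end{pf}

\subsection{The error vanishes}

\begin{lemma}\label{expo}
$|E(s)|\le Ce^{-c'/|s|^Q}$ for small complex $s$.
\end{lemma}

\begin{pf}
$E$ is regular. Let $\sum_ke_{L,k}s^k$ be the Taylor series of its approximations $E_L$. Cauchy's estimates give
$$
|e_{L,k}|\le CL^{k/Q},\qquad|e_{2L,k}-e_{L,k}|\le Ce^{-cL}(2L)^{k/Q}.
$$
Since $E$ is flat, $e_{L,k}\to0$ as $L\to\infty$. Choose $L$ with $1/(8L)<|s|^Q\le1/(4L)$. For $k\le cQL/2$,
$$
|e_{L,k}s^k|\le C2^{-k/Q}\sum_{i\ge0}e^{-c2^iL}2^{icL/2}\le C'2^{-k/Q}e^{-cL/2}.
$$
For larger $k$ we use $|e_{L,k}s^k|\le C4^{-k/Q}$. So $E_L(s)$ is exponentially small in $L$, and so is $E(s)$.
\end{pf}

We now use the variable $\tau=s^Q=\varsigma\e$ in a small closed upper half-disc, with the principal branch of $s=\tau^{1/Q}$.

\begin{lemma}\label{zero}
$E=0$ on the region $\mathcal Z:=\{|\tau|<\tau_1,\ {\rm Im}\,\tau>|\tau|^2\}$, for small $\tau_1$.
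\end{lemma}

\begin{pf}
By Lemma \ref{sites} there are no singular sites for $\tau\in\mathcal Z$. By Proposition \ref{P}$(c)$ and Lemma \ref{curve}, $E$ is holomorphic on $\mathcal Z$. In the variable $\zeta=-1/\tau$, the region contains a half-plane ${\rm Im}\,\zeta\ge C$. There $|E|\le Ce^{-c'|\zeta|}$ by Lemma \ref{expo}.

A nonzero bounded holomorphic function on a half-plane satisfies $\int\log|E|\,(1+|\zeta|^2)^{-1}|d\zeta|>-\infty$ on the boundary. Our bound excludes this. So $E=0$ on the half-plane, and on the convex set $\mathcal Z$.
\end{pf}

\noindent{\sc Proof of Theorem \ref{T1}.}
For sites with $l\ge1$, let $M_k(\tau)$ and $\Lambda_k(\tau):=D_k+M_k$ be evaluated at $(\varsigma\tau,s^q,y(s))$. On the support of $M_k$ we have $l>1/|\tau|$, so $|ds/d\tau|\le l$. For small $\tau_1$, Proposition \ref{P}$(b)$ gives on the half-disc
\begin{equation}\label{lip}
|M_k(\tau)-M_k(\tau')|\le\tfrac14l^2|\tau-\tau'| .
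\end{equation}
Define
$$
\cC:=\{\tau\in[0,\tau_1/2]:\ |\Lambda_k(\tau)|\ge\gamma_k\text{ for all }k\}.
$$

Let $0<\tau\in\cC$ and $0\le h\le\tau$. Since $\Lambda_k(\tau)$ is real, \eqref{lip} gives
$$
|\Lambda_k(\tau+ih)|\ge\sqrt{\Lambda_k(\tau)^2+l^4h^2}-\tfrac14l^2h\ge\tfrac34\gamma_k .
$$
By Proposition \ref{P}$(c)$ and Lemma \ref{curve}, $E$ is holomorphic near each point $\tau+ih$ with $0<h\le\tau$. The point $\tau+i\tau$ lies in $\mathcal Z$. So $E$ vanishes on the whole segment and, by continuity, at $\tau$. Equation $(P)$ holds at $\tau$ as well. Thus the smooth curve
$$
u(s):=s^q\big(y(s)+v_2\big)+Ks^{pq}w
$$
satisfies $(ii)$, and $(iii)$ holds with $u_0=v_*$.

We prove $(i)$. By \eqref{lip}, the real set $\{|\Lambda_k|<\gamma_k\}$ has measure at most $3\gamma_k/l^2$. If it meets $[0,\tau]$, then $k$ is singular at some point of $[0,\tau]$. Hence $|\e_k|\le2\tau$, $l^*>1/\tau$ and $j\le2l$. Writing $l=ml^*$, we get for small $\tau$
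$$
{\rm meas}([0,\tau]\setminus\cC)\le e^{-\phi(1/\tau)}\sum_{l^*>1/\tau}\ \sum_{m\ge1}\frac{2l^*}{l^*(ml^*)^2}\le e^{-\phi(1/\tau)} .
$$

Suppose now that $v_*\ne0$ is a non-degenerate critical point of $\Phi_0$, and use $\{v_*\}$ in place of $\mathcal K$. Then $\cF_0(y_*)=0$ and $D\cF_0(y_*)$ is invertible. The implicit function theorem gives a smooth solution $y(\delta)$ of $\cF=0$, so we may take $q=1$.

Finally let $p$ be odd and $\la a_p\ra\ne0$. As in \cite{BB2,BB}, the substitution $v\mapsto n^{2/(p-1)}v(nt,nx)$ turns $\frac12\int v_t^2-\frac\varsigma{p+1}\int a_pv^{p+1}$ into a multiple of the same functional with $n=1$ and with $a_p$ replaced by
$$
\frac1n\sum_{i=0}^{n-1}a_p\Big(\frac{x+i\pi}n\Big).
$$
This coefficient tends uniformly to $\la a_p\ra$. So $d=p$ for large $n$, and we may take $\varsigma={\rm sign}\la a_p\ra$. Lemma \ref{nondeg} of the Appendix and the implicit function theorem give a non-degenerate critical point. \rule{2mm}{2mm}

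\section{Optimality of the measure estimate}\label{sopt}

Here we prove Theorem \ref{T2}. The auxiliary symbols of the previous sections are reassigned, and $|g|$ denotes the sum of the moduli of the Fourier coefficients of $g$.

\subsection{Reduction to one resonant mode}

We may assume that $\cC$ accumulates at $0$. Put $\tau=s^Q$ and $u=u(s)/\sqrt\tau$. For $\tau\in\cC$ we have $\Box u+\tau(\varsigma u_{tt}+u^3)=0$. In the limit, $u_0\in V$ and $-\varsigma(u_0)_{tt}=\Pi_Vu_0^3$. Hence $\varsigma=1$ and $u_0=\eta(x+t)+\eta(x-t)$, where $\eta$ is odd and
$$
\eta''+\eta^3+3\la\eta^2\ra\eta=0 .
$$
Let $2\pi/\nu$ be the minimal period of $\eta$. We extend $u$ oddly in $x$ and replace it by $\pm\nu^{-1}u(t/\nu,x/\nu)$, and $\s$ by a smaller number if necessary. The frequencies $(l,j)$ now lie in $\nu^{-1}\Z^2$, and $\eta$ is a cnoidal function of minimal period $2\pi$. By the classical Fourier series of ${\rm cn}$, for some $\s_0>0$,
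\begin{equation}\label{cn}
\eta(\xi+\pi/2)=\sum_{k\ {\rm odd}}\eta_ke^{ik\xi},\qquad\eta_k=\frac{\sqrt2}{\cosh(\s_0k)} .
\end{equation}
The equation reads $\cD u=u^3$, where $\cD$ has eigenvalues $l^2-(j^2-l^2)/\tau$.

Let $N$ be a large odd integer, and let $\lambda$ be the eigenvalue of $\cD$ on $e_*:=\cos((N-2)t)\sin((N+2)x)$. Thus $\tau=8N/((N-2)^2-\lambda)$. We let $\lambda$ vary in a small fixed complex disc centred at $M:=3\la u_0^2\ra>0$.

Fix $T>2+2\s_0/\s$. A mode with $l\le TN$ and $j\ne l$ is of one of two kinds:
\begin{itemize}
\item $(l,j)=\rho(N-2,N+2)$ with $\nu\rho$ an integer, and the eigenvalue is $\rho^2\lambda$;
\item the eigenvalue has modulus at least $cN$.
\end{itemize}
Indeed, with $\om_*=(N+2)/(N-2)$, $\tau$ times the eigenvalue is $(\om_*l-j)(\om_*l+j)+O(1/N)$. The first factor has modulus at least $1/(2\nu)$ if $l\le N/(10\nu)$, and at least $1/(\nu N)$ whenever it is nonzero.

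Let $\mathcal X$ be spanned by the modes with $l\le TN$, other than $e_*$. Let $\bar{\mathcal X}\subset\mathcal X$ be spanned by those with $l,j$ odd integers and $l+j\le2N'$, where $N':=\lfloor5N/4\rfloor$.

\begin{lemma}\label{inv}
If $|g-u_0|\to0$ as $N\to\infty$, the compressions of $\cD-3g^2$ to $\mathcal X$ and to $\bar{\mathcal X}$ have uniformly bounded inverses. On $\mathcal X\oplus\C e_*$, the Schur complement onto $e_*$ is $\lambda-M+o(1)$.
\end{lemma}

\begin{pf}
Eliminate by a Neumann series the modes whose eigenvalue exceeds a large constant $R$ in modulus. This changes the operator on the other modes by $O(1/R)$. For large $N$ those are the modes of $V$ with $l^2\le R$, and finitely many multiples $\rho(N-2,N+2)$. On the former the operator is invertible, uniformly for large $R$, by Lemma \ref{nondeg}. The latter decouple from the former and from each other as $N\to\infty$. Their diagonal entries are $\rho^2\lambda-M+o(1)$, which is bounded away from $0$ for $\rho\ne1$.
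\end{pf}

\begin{proposition}\label{force}
There is $\bar u\in\bar{\mathcal X}$, holomorphic in $\lambda$, with $|\bar u-u_0|=O(1/N)$ and such that, uniformly for real $\lambda$,
$$
\cD\bar u-\bar u^3=\pm F_0\,e^{-\s_0N}e_*+o(e^{-\s_0N}),\qquad F_0:=24\sqrt2\sum_{m_1+m_2=2}\eta_{m_1}\eta_{m_2}>0 .
$$
\end{proposition}

\noindent{\sc Proof of Theorem \ref{T2}.}
Let $\tau\in\cC$ correspond to a real $\lambda$ in our disc. Write the part $l\le TN$ of $u$ as $\bar u+h$, with $h=ze_*+h'$ and $h'\in\mathcal X$. Then $|h|=o(1)$ and $|z|\le Ce^{-\s N}$. On the modes $l\le TN$,
$$
(\cD-3\bar u^2)h=\mp F_0e^{-\s_0N}e_*+O(|h|^2)+o(e^{-\s_0N}).
$$
By Lemma \ref{inv}, $|h'|\le C|z|+o(e^{-\s_0N})$ and
$$
\big(\Lambda(\lambda)+O(e^{-\s N})\big)z=(\mp F_0+o(1))e^{-\s_0N}.
$$
Here $\Lambda=\lambda-M+o(1)$ is the Schur complement. It is holomorphic and real for real $\lambda$, so it has a real zero $\lambda_N$ with $\Lambda'(\lambda_N)=1+o(1)$.

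Fix $0<c<\s$ and put $\lambda=\lambda_N+Ye^{-cN}$ with $Y\in[1,2]$. Whenever $\tau\in\cC$,
\begin{equation}\label{pole}
Ye^{(\s_0-c)N}z=\mp F_0+o(1).
\end{equation}
On the other hand $z$ is a Fourier coefficient of $u(s)/\sqrt\tau$, so it is defined for all $Y$. Its $r$-th derivative in $Y$ is $O(N^{C_r}e^{-crN})$. If $cr>\s_0$, then $e^{(\s_0-c)N}z$ differs by $o(1)$ from a polynomial $P_N(Y)$ of degree less than $r$.

Suppose that \eqref{pole} holds on half of $[1,2]$ for infinitely many $N$. Then the polynomials $YP_N(Y)\pm F_0$ have bounded degree and tend uniformly to $0$ on sets of measure at least $1/2$. So their coefficients tend to $0$, which is false for the constant term.

Since $d\tau/d\lambda\sim8N^{-3}$, for all large odd $N$ the complement of $\cC$ in $[0,9/N]$ has measure at least $N^{-3}e^{-cN}$. As $c$ is arbitrarily small, the theorem follows. \rule{2mm}{2mm}

\subsection{Proof of Proposition \ref{force}}

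We use the coordinates $\xi=x+t-\pi/2$ and $\zeta=x-t-\pi/2$, and write $\hat g(k,m)$ for the coefficient of $e^{i(k\xi+m\zeta)}$. The modes of $\bar{\mathcal X}$ have $k+m$ odd and $|k|,|m|\le N'$. The four modes $\pm(N,2)$, $\pm(2,N)$, which make up $e_*$, are omitted. Functions of $\bar{\mathcal X}$ are even in $(\xi,\zeta)$ and symmetric in $\xi,\zeta$. Let $P$ be the projector on these modes.

Let $E(\xi)$ be the function \eqref{cn}, so that $u_0=E(\xi)+E(\zeta)$. From now on $E$ means $E(\xi)$. The symbol of $\cD$ is
$$
D(k,m)=k^2+m^2-bkm,\qquad b=2+4/\tau=N/2+O(1/N).
$$

\noindent{\sc Step 1: construction of $\bar u$.}
Let $\hat w(k,m):=-\widehat{u_0^3}(k,m)/(bkm)$ for $0<|k|,|m|\le N/4$, and $\hat w:=0$ otherwise. Put $u^a:=Pu_0+w$. The function $w$ is odd in $\xi$ and in $\zeta$, while $Pu_0$ is even in both. So $(Pu_0)^2w$ has no component in $V$.

Hence the residual $\cD u^a-P(u^a)^3$ is $O(N^{-2})$ on $V$. On the other modes it is $O(1/N)$, and there $|D|\ge cN$. A correction of size $O(N^{-2})$ therefore reduces the whole residual to $O(N^{-2})$. Lemma \ref{inv} and the contraction principle give a solution $\bar u\in\bar{\mathcal X}$ of $\cD\bar u=P\bar u^3$, holomorphic in $\lambda$, with
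$$
\bar u=u^a+r,\qquad|r|\le CN^{-2}.
$$
From now on $\lambda$ is real.

\medskip\noindent{\sc Step 2: tools.}
Let $|g_i|:=\sum_m|\hat g(i,m)|$. For $1\le k\le N'$ define
$$
[g]_k:=\sum_ie^{\s_0\min(i_+,k)}|g_i|,\qquad\{g\}_k:=\sup_ie^{\s_0\min(i_+,k)}|g_i| .
$$
Then $[gh]_k\le[g]_k[h]_k$ and $\{gh\}_k\le\{g\}_k[h]_k$. By \eqref{cn},
$$
\{u^a\}_k+[u^a-E]_k\le C,\qquad[u_0]_k\le Ck,\qquad e^{\s_0k}|\hat w(k,m)|\le\frac CNe^{-c|m|}.
$$
The coefficients of $E^2$ vanish for odd $i$. For even $i$,
\begin{equation}\label{ker}
e^{\s_0i}\,\widehat{3E^2}(i)=12\,i_++O(e^{\s_0\min(i,0)}).
\end{equation}
Write $D=(k-\beta m)(k-m/\beta)$ with $\beta=N/2+O(1/N)$. On the modes of $\bar{\mathcal X}$ with $k\ge6$ and $m\ne0$ this gives
\begin{equation}\label{div}
\frac1{|D(k,m)|}\le\frac{C\varrho_k}k,\qquad\varrho_k:=\sum_{n\in\{N/2,N\}}\frac1{1+|k-n|}.
\end{equation}
For a large constant $R$ define the increasing sequence
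$$
\pi_k:=e^{Rk/N}\prod_{n\in\{N/2,N\}}\Big(1+\frac{(k-n)_+}N\log^2N\Big)\le N^{o(1)} .
$$
Let $K(i):=1+i$ for $i\ge0$ and $K(i):=e^{\s_0i}$ for $i<0$. We claim that, for $0\le a\le2$,
\begin{equation}\label{volt}
\sum_{i=1}^{N'}K(k-i)\,\varrho_i\,i^a\pi_i\le\Big(\frac CR+o(1)\Big)k^{1+a}\pi_k .
\end{equation}
The terms $i>k$ contribute at most $C\varrho_kk^a\pi_k$, and $\varrho_k\le Ck/N$. For the terms $i\le k$ it suffices to take $a=0$. If $k\le N/4$, use $K\le k$ and $\varrho_i\le C/N$. If $k>N/4$, fix $n\in\{N/2,N\}$ and put $X=(k-n)_+$. Then $K(k-i)\le X+1+|i-n|$, so the contribution of $n$ is at most
$$
\pi_k\sum_{i\le k}e^{-R(k-i)/N}\Big(1+\frac N{\log^2N}\cdot\frac{1+(i-n)_+N^{-1}\log^2N}{1+|i-n|}\Big)\le\pi_k\Big(\frac{CN}R+\frac{CN}{\log N}\Big).
$$
This proves \eqref{volt}.

\medskip\noindent{\sc Step 3: a bound for $r$.}
Let $\varpi_k:=k^{1.1}\pi_kN^{-1}\log N$ and fix a large $k_0$. Freeze the coefficients of $r$ with $k\le k_0$. The other coefficients form a fixed point of
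$$
r\mapsto\cD^{-1}(3E^2r+g),\qquad g:=(u^a+r)^3-\cD u^a-3E^2r,
$$
restricted to the modes with $k>k_0$. By \eqref{div} this map is $\frac12$-Lipschitz for $|r|\le1$. So its fixed point lies in any nonempty closed invariant subset of this ball. We show that the following conditions, for $k>k_0$, define such a subset:
\begin{equation}\label{class}
e^{\s_0k}|\hat r(k,0)|\le\varpi_k/N,\qquad e^{\s_0k}\sum_{m\ne0}|\hat r(k,m)|\le\varrho_k\varpi_k .
\end{equation}
They imply
\begin{equation}\label{rk}
[r]_k\le Ck\log k\;\varpi_k/N\le k^{2.1}N^{-2+o(1)}\le Ck^{0.15}.
\end{equation}
In the following estimates the $k$-th coefficients are multiplied by $e^{\s_0k}$.
\begin{itemize}
\item The part of $g$ that depends on $r$ is bounded by $C([r]_k+[r]_k^3)\le Ck^{3/2}\varpi_k/N$.
\item For $m\neq0$ the residual $(u^a)^3-\cD u^a$ is $O(k^2/N)=o(k\varpi_k)$.
\item For $m=0$ the term $(Pu_0)^2w$ drops out. So the residual is $O(k^2/N^2+ke^{-\s_0(N'-k)})=O(k^3/N^2)=o(k^2\varpi_k/N)$.
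\item For $m\ne0$, by \eqref{ker} and \eqref{volt}, $3E^2r$ is bounded by $(C/R+o(1))k\varpi_k$.
\item For $m=0$ only odd indices occur. By \eqref{ker} and comparison with an integral, $3E^2r$ is bounded by
$$
\Big(\frac6{2.1\cdot3.1}+\frac Ck+o(1)\Big)\frac{k^2\varpi_k}N .
$$
\end{itemize}
The frozen coefficients contribute $O(k/N^2)$ to the last two items, which is included in the $o(1)$. Now divide by $D(k,0)=k^2$, or use \eqref{div}. Since $6<2.1\cdot3.1$, conditions \eqref{class} are reproduced when $R,k_0$ and then $N$ are large. So \eqref{class} and \eqref{rk} hold for the true $r$.

In particular $[\bar u]_{N'}\le CN$. By the symmetries of $\bar u$, the part of $\bar u^3$ outside the box $|k|,|m|\le N'$ is $O(N^3e^{-\s_0N'})=o(e^{-\s_0N})$. It remains to compute $\widehat{\bar u^3}(N,2)$.

\medskip\noindent{\sc Step 4: the modes $m\ne0$.}
For odd $m$, the function $b_m(\kappa):=-12/m+48\kappa/m^2$ satisfies
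$$
\kappa(\kappa-m/2)\,b_m(\kappa)=6\kappa+6\int_0^\kappa(\kappa-\kappa')\,b_m(\kappa')\,d\kappa' .
$$
Define $B$ on the box by
$$
\hat B(0,m):=\eta_m,\qquad e^{\s_0k}\hat B(k,m):=\frac2N\,\eta_m\,b_m(k/N)\quad(k>0\text{ even},\ m\text{ odd}),
$$
all other coefficients being zero. Then $[B]_{N'}\le C$. By \eqref{ker} and the integral equation, $e^{\s_0k}|(\cD B-3E^2B)_k|\le C$ for $1\le k\le N'$.

Write $\bar u=A+B+Z$, where $A$ is the part $m=0$ of $\bar u$. By \eqref{rk}, the part $k\le\sqrt N$ of $Z$ is $O(N^{-1/2})$ in the norm $[\,\cdot\,]_{N'}$. On the modes with $k>\sqrt N$ and $m\neq0$ we have $\cD Z=3E^2Z+g$ with
$$
e^{\s_0k}|g_k|\le C(1+[r]_k)^3\le CkN^{-1/2}.
$$
Let $\Xi$ be the maximum of $e^{\s_0k}|Z_k|/(\varrho_k\pi_k)$ over $k>\sqrt N$. By \eqref{div} and \eqref{volt}, $\Xi\le\Xi/2+CN^{-1/2}$. Hence
\begin{equation}\label{Z}
[Z]_{N'}\le N^{-1/2+o(1)} .
\end{equation}

\noindent{\sc Step 5: the resonant coefficient.}
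For odd $k$ put
$$
c_k:=e^{\s_0k}\hat{\bar u}(k,2),\qquad Y_k:=e^{\s_0k}\widehat{\bar u^3}(k,2),\qquad S_k:=e^{\s_0k}\widehat{3EB^2}(k,2).
$$
The $c_k$ are coefficients of $Z$, so $\sum|c_k|=o(1)$. Also $c_-:=\sum_{k<0}c_k=O(1/N)$. For $k\le N$ we have $\{A-E\}_k=o(1)$ and $\{A^2-E^2\}_k\le N^{0.1+o(1)}$. The terms $A^3$, $A^2B$ and $B^3$ have no modes with $m=2$. So \eqref{ker} and \eqref{Z} give, uniformly for $0<k\le N$,
\begin{equation}\label{Y}
Y_k=12\sum_{0<i<k}(k-i)c_i+12kc_-+S_k+o(1).
\end{equation}
Moreover the equation for $\bar u$ gives
\begin{equation}\label{Y2}
Y_k=k(k-N)c_k+o(1),\qquad0<k<N .
\end{equation}
Consider the functionals
$$
\mathcal J_NY:=Y_N-\frac{12}N\sum_{0<k<N,\ k\ {\rm odd}}\Big(\frac{2k}N-1\Big)Y_k,\qquad
\mathcal Jh:=h(1)-6\int_0^1(2\kappa-1)h(\kappa)\,d\kappa .
$$
The first is a Riemann sum for the second. Direct integration gives
$$
\mathcal J(\kappa-a)_+=-a(a-1)(2a-1)\quad(0\le a\le1),
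$$
$$
\mathcal J1=1,\qquad\mathcal J\kappa=\mathcal J\kappa^2=0,\qquad\mathcal J\kappa^3=\tfrac1{10},\qquad\mathcal J\kappa^4=\tfrac15 .
$$
Let $\Sigma:=12N\sum_{0<k<N}\frac kN(\frac kN-1)(\frac{2k}N-1)c_k$. Then \eqref{Y} gives $\mathcal J_NY=-\Sigma+\mathcal J_NS+o(1)$, while \eqref{Y2} gives $\mathcal J_NY=Y_N-\Sigma+o(1)$. Therefore
$$
Y_N=\mathcal J_NS+o(1).
$$
The $S_k$ are uniformly bounded. Since $e^{\s_0k}\eta_k\to2\sqrt2$ as $k\to+\infty$, for $k/N\to\kappa>0$ we have
$$
S_k\to6\sqrt2\sum_{m_1+m_2=2}\eta_{m_1}\eta_{m_2}\,T_{m_1,m_2}(\kappa).
$$
Here $T_{m_1,m_2}(\kappa)$ is the mass on $[0,\kappa]$ of the convolution $(\delta_0+b_{m_1})*(\delta_0+b_{m_2})$ of measures on $[0,\infty)$. Using $m_1+m_2=2$, we find for suitable $\alpha_1,\alpha_2$
$$
T_{m_1,m_2}(\kappa)=1+\alpha_1\kappa+\alpha_2\kappa^2+\frac{-192\kappa^3+96\kappa^4}{(m_1m_2)^2}.
$$
So $\mathcal JT_{m_1,m_2}=1$ for every pair $(m_1,m_2)$, and $Y_N=F_0/4+o(1)$. Since $\hat e_*(N,2)=\pm1/4$, the proposition is proved. \rule{2mm}{2mm}

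\section{Appendix}

\noindent{\bf Proof of Lemma \ref{Gne}.}
Only the case $d=2p-1$ needs proof. Suppose that $G\equiv0$. Let $v_0\in V$, and let $\eta\neq0$ be smooth, odd and $2\pi$-periodic. Put
$$
m_i:=\la(\eta(\xi)+\eta(\zeta))^i\ra_{\xi,\zeta},
$$
which vanishes for odd $i$. For even $i\ge2$ the ratio $m_i^2/m_{2i}$ is positive, and it tends to $0$ with the measure of the support of $\eta$. So it depends on $\eta$.

Apply $G$ to $\lambda v_0+\eta(N(x+t))+\eta(N(x-t))$, and let $N\to\infty$ through the multiples of $n$. The $i$-th power of this function converges weakly in $L^2$ to $\sum_r\binom ir m_{i-r}(\lambda v_0)^r$, and $\Box^{-1}\Pi_W$ is compact. In the limit we obtain a polynomial in $\lambda$ which vanishes identically.

If $p$ is even, its constant term gives
$$
m_{2p}\int_\Omega a_{2p-1}=p\,m_p^2\,\mathcal B(a_p).
$$
As $a_p\neq0$ does not depend on $t$, we have $\mathcal B(a_p)>0$. So $m_p^2/m_{2p}$ is independent of $\eta$, a contradiction.

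If $p$ is odd, the coefficient of $\lambda^2$ gives
$$
(2p-1)\,m_{2p-2}\int_\Omega a_{2p-1}v_0^2=p^2m_{p-1}^2\,\mathcal B(a_pv_0).
$$
It now suffices to find $v_0$ with $\mathcal B(a_pv_0)\ne0$. The function $a_p$ is not constant, since otherwise $d=p$. Put $\alpha_m:=\int_0^\pi a_p\cos(mx)\,dx$, so that $\sum m^2\alpha_m^2<\infty$. For $v_0=\cos(jt)\sin(jx)$, the number $\mathcal B(a_pv_0)$ is a positive multiple of
$$
\sum_{k\ge1,\,k\ne j}\frac{(\alpha_{k-j}-\alpha_{k+j})^2}{k^2-j^2}=\sum_{m\ne0,-2j}\frac{\alpha_m^2-\alpha_m\alpha_{m+2j}}{m(m+2j)} .
$$
The products $\alpha_m\alpha_{m+2j}$, and the squares with $|m|>j$, contribute $o(j^{-2})$. Pairing $m$ with $-m$ in the remaining terms, we find that the sum equals $-\frac1{2j^2}\sum_{m\ge1}\alpha_m^2+o(j^{-2})$. This is nonzero for large $j$. \rule{2mm}{2mm}

\medskip
The next lemma is known for $p=3$, at least for solutions of minimal period $2\pi$; see \cite{BP,BB,BaB}. Our proof is an infinitesimal form of Birkhoff's contraction argument for the projective metric \cite{Bi}.

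\begin{lemma}\label{nondeg}
Let $p\ge3$ be odd. Every nonzero solution $v\in V$ of $-v_{tt}=\Pi_Vv^p$ is non-degenerate in $V$.
\end{lemma}

\begin{pf}
Write $v=\eta(x+t)+\eta(x-t)$ with $\eta$ odd. The equation becomes $\eta''+P'(\eta)=0$, where
$$
P(Y)=\sum_{i=2,4,\dots,p+1}c_i\,\mu_{p+1-i}Y^i,\qquad c_i>0,\qquad\mu_i:=\la\eta^i\ra .
$$
An element of the kernel is an odd $2\pi$-periodic function $h$ with $h''+P''(\eta)h+\dot P'(\eta)=0$. Here $\dot P$ is obtained from $P$ by replacing each $\mu_i$ with $\dot\mu_i:=i\la\eta^{i-1}h\ra$.

Let $\eta_\tau$ solve the equation with potential $P_\tau:=P+\tau\dot P$ and initial data $(0,\eta'(0)+\tau h'(0))$. Let $A$ be its amplitude and $T$ its period, and let dots denote derivatives at $\tau=0$. Then $\dot\eta=h$. Since $h$ is periodic, $\dot T=0$. Consequently the derivative of the mean of $\eta_\tau^i$ is $\dot\mu_i$.

Put $\rho(y):=(P_\tau(A)-P_\tau(Ay))^{-1/2}$ on $[0,1)$. Then $T=2\sqrt2A\int\rho$, and for even $i$ the mean of $\eta_\tau^i$ is $A^i\int y^i\rho/\int\rho$. The function $g:=\dot\rho/\rho$ is bounded. Denoting by $E_ig$ its average with respect to $y^i\rho\,dy$, we get
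$$
\dot\mu_i/\mu_i=i\dot A/A+E_ig-E_0g .
$$
Now $\rho^{-2}$ is the sum of the positive terms $c_i\mu_{p+1-i}A^i(1-y^i)$. So $-2g(y)$ is a convex combination of the numbers
$$
(p+1)\dot A/A+E_{p+1-i}\,g-E_0g .
$$
Hence $2\,{\rm osc}\,g\le{\rm osc}\,g$. Thus $g$ is constant, equal to $-(p+1)\dot A/(2A)$. From $0=\dot T/T=\dot A/A+g$ we deduce $\dot A=0$, and then $\dot P=0$. The energy identity $\frac12\eta_\tau'(0)^2=P_\tau(A)$ gives $h'(0)=0$. Therefore $h=0$.
\end{pf}

\end{document}
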